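\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\calP}{\mathcal P}
\newcommand{\Cg}{\mathcal C_\gamma}
\newcommand{\Tg}{\mathcal T_\gamma}
\newcommand{\LL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Mass quantization for Neri's mean field equation\\ with an arbitrary distribution of circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze blow-up for Neri's mean field equation when the distribution $\calP$ of the vortex circulations is an arbitrary probability measure on $[-1,1]$. Normalize $\max\supp\calP=1$ and let $\gamma=\max\{0,-\min\supp\calP\}$. We prove that the blow-up masses always lie in an explicit discrete set which depends only on $\gamma$. If $\gamma\in\{0,\frac12,1\}$, they are integer multiples of $8\pi$, and we give their complete list. For every other $\gamma$ and every corresponding $\calP$, we construct solutions whose mass is not a multiple of $8\pi$, as well as solutions whose mass is not that of any bubble tower. Hence a conjecture of Pistoia and Ricciardi holds only for $\gamma=\frac12$ and $\gamma=1$. As an application, we solve the equation on multiply connected domains for all inverse temperatures outside a discrete set.
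\end{abstract}

\section{Introduction and statement of the main results}

This article concerns the blow-up of solutions to the problem
\begin{equation}\label{eq:Neri}
\left\{\begin{aligned}
-\Delta u&=\lambda\,\frac{F'(u)}{\int_\Om F(u)\,dx}&&\text{in }\Om\\
u&=0&&\text{on }\partial\Om,
\end{aligned}\right.
\qquad\qquad F(t)=\int_{[-1,1]}e^{\alpha t}\,\calP(d\alpha),
\end{equation}
where $\Om\subset\R^2$ is a smooth bounded domain and $\lambda>0$. Neri \cite{Ne} obtained \eqref{eq:Neri} within Onsager's statistical theory of point vortices \cite{On}, taking the circulations to be independent random variables with law $\calP$. Unless $\calP=\delta_0$, a rescaling and possibly a change of sign give $1\in\supp\calP$. This normalization is our only assumption on $\calP$. We set
\[
\gamma=\max\{0,-\min\supp\calP\}\in[0,1],\qquad \beta=1/\gamma\quad\text{if }\gamma>0 .
\]

The case $\gamma=0$, in which all vortices rotate in the same direction, is well understood. Ricciardi and Zecca \cite{RZ} proved that each blow-up point has mass $8\pi$ if $\gamma=0$ and $\calP(\{1\})>0$. De Marchis and Ricciardi \cite{DR} removed the second condition for the Dirichlet problem, and solved \eqref{eq:Neri} on multiply connected domains for all $\lambda\notin8\pi\N$.

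Much less is known if $\gamma>0$. For general $\calP$, there is a quadratic relation between the positive and negative masses \cite{RZ12}, and Ricciardi and Takahashi \cite{RT} excluded boundary blow-up and residual mass. These facts still leave a continuum of possible masses. To our knowledge, quantization has been proved only when $\calP$ has two atoms, so that the equation reads
\begin{equation}\label{eq:two}
-\Delta u=\rho\,(e^u-\tau e^{-\gamma u}),
\end{equation}
and then only for two values of $\gamma$. The case $\gamma=1$ is due to Jost, Wang, Ye and Zhou \cite{JWYZ}, see also \cite{JWY}, and the case $\gamma=\frac12$ to Jevnikar and Yang \cite{JY}. For all $\gamma\in(0,1]$, Pistoia and Ricciardi \cite{PR}, extending \cite{GP}, constructed solutions of \eqref{eq:two} shaped as towers of concentric bubbles with alternating signs. They conjectured that the masses of towers are the only possible ones \cite[Section~1]{PR}.

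Our purpose is to find the form that quantization takes for general $\calP$, and to decide this conjecture. As in \cite{RZ}, we work with the local equation
\begin{equation}\label{eq:local}
-\Delta_gu_n=\kappa_nF'(u_n)+b_n\quad\text{in }\Om,\qquad
\kappa_n=\frac{\lambda_n}{\int_\Om F(u_n)\,dv_g},
\end{equation}
where $(\Om,g)$ is any connected Riemannian surface, $0<\int_\Om F(u_n)\,dv_g<\infty$, $\lambda_n>0$ and $b_n\in\R$. We define the measures
\[
\mu_n=\kappa_nF(u_n)\,dv_g,\qquad \nu_n=\kappa_nF'(u_n)\,dv_g .
\]
At a blow-up point, $\nu_n$ and $\mu_n$ will concentrate the amounts $8\pi c$ and $8\pi c^2$ respectively. We call $c$ the \emph{charge} and $8\pi c^2$ the \emph{mass}. If the innermost bubble is allowed to have either sign, the charges of towers are
\[
\mathcal T_0=\{1\},\qquad
\Tg=\{k(1+\beta),\ k(1+\beta)+1:\ k\in\Z\}\setminus\{0\}\quad(\gamma>0).
\]
For $\gamma\in\{0,\frac12,1\}$ we put $\Cg=\Tg$. For the other values of $\gamma$, we let $\Cg$ be the smallest subset of $\R$ which obeys the following rules for all $c_1,\dots,c_k\in\Cg$.
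\begin{itemize}
\item[(R$_+$)] If $k\ge0$ and all $c_j<0$, the positive root of $c(c-1)=\sum_jc_j(c_j-1)$ is in $\Cg$.
\item[(R$_-$)] If $k\ge0$ and all $c_j>0$, the negative root of $c(c+\beta)=\sum_jc_j(c_j+\beta)$ is in $\Cg$.
\item[(R$_0$)] If $k\ge2$ and $\sum_{i<j}c_ic_j=0$, then $c=\sum_jc_j$ is in $\Cg$.
\end{itemize}
Finally, let $\Lambda_\gamma=\{8\pi(c_1^2+\dots+c_m^2):\ m\ge1,\ c_i\in\Cg\}$. Thus $\Lambda_\gamma\supset8\pi\N$, with equality for $\gamma\in\{0,\frac12,1\}$.

\begin{thm}[Mass quantization]\label{thm:quant}
The sets $\Cg$ and $\Lambda_\gamma$ have finitely many points in each bounded interval. Let $u_n$ be solutions to \eqref{eq:local} which are bounded in $L^1_{\rm loc}(\Om)$, with $\lambda_n\to\lambda_0$ and $b_n\to b_0$. Then, along a subsequence, one of the following holds.
\begin{enumerate}
\item[(i)] $u_n$ converges in $C^2_{\rm loc}(\Om)$.
\item[(ii)] $\kappa_n\to0$, and there are distinct points $p_1,\dots,p_m\in\Om$, $m\ge1$, and charges $c_i\in\Cg$ such that $u_n$ converges in $C^2_{\rm loc}(\Om\setminus\{p_1,\dots,p_m\})$ and
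\[
\mu_n\wto8\pi\sum_{i=1}^mc_i^2\,\delta_{p_i},\qquad \nu_n\wto8\pi\sum_{i=1}^mc_i\,\delta_{p_i}.
\]
\end{enumerate}
\end{thm}

The bound in $L^1_{\rm loc}$ holds if $u_n$ is locally bounded outside a finite set, which is the case where quantization is obtained in \cite{RZ}. It is automatic for \eqref{eq:Neri} and for solutions of zero mean on a closed surface. In these two settings, blow-up forces $\lambda_0\in\Lambda_\gamma$; see Proposition~\ref{prop:global}.

Our second result shows that the values $0,\frac12,1$ are truly exceptional. We say that $c$ is \emph{attained} if there are solutions $(\lambda_n,u_n)$ to \eqref{eq:Neri} in the unit disc with $\lambda_n\to8\pi c^2$, $\mu_n\wto8\pi c^2\delta_0$ and $\nu_n\wto8\pi c\,\delta_0$.

\begin{thm}[Sharpness]\label{thm:sharp}
For every $\calP$ the following hold.
\begin{enumerate}
\item[(i)] Each $c\in\Tg$ is attained.
\item[(ii)] If $\gamma\notin\{0,\frac12,1\}$, then some $c\notin\Tg$ is attained, and some $c$ with $c^2\notin\N$ is attained.
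\end{enumerate}
\end{thm}

Consequently, each of the two statements ``all blow-up masses belong to $8\pi\N$'' and ``all blow-up masses come from towers'' is true \emph{if and only if} $\gamma\in\{0,\frac12,1\}$. The measures $\calP=p\delta_1+(1-p)\delta_{-\gamma}$ yield \eqref{eq:two} with any prescribed $\tau>0$. So the conjecture in \cite{PR} is false for every $\gamma\in(0,1)\setminus\{\frac12\}$. The counterexamples consist of one negative bubble which carries $N$ much smaller positive bubbles at the vertices of a regular polygon. For instance, $\gamma=\frac13$ and $N=5$ give $c=-(3+\sqrt{89})/2$.

For $\gamma\notin\{0,\frac12,1\}$ we do not determine exactly which elements of $\Cg$ occur, except in the range described in Remark~\ref{rem:exact}.

Our last result extends the existence theorems for domains in \cite{RZ,DR} to all $\calP$.

\begin{thm}[Minimax solutions]\label{thm:exist}
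If $\Om\subset\R^2$ is smooth, bounded and not simply connected, then \eqref{eq:Neri} has a solution for every $\lambda\in(0,\infty)\setminus\Lambda_\gamma$.
\end{thm}

This is of interest when $\int\alpha\,\calP(d\alpha)\ne0$, since otherwise $u\equiv0$ is a solution.

The article is arranged as follows. Section~\ref{sec:quant} proves Theorem~\ref{thm:quant}. Splitting a blow-up point into groups of bubbles and applying the Pohozaev identity to each group is a known strategy \cite{JWY,JY,LWYZ}; related bubble trees were recently studied for the Lane--Emden problem in \cite{LE}. We organize the argument as an induction on the mass. It uses only the limits of $F'/F$ at $\pm\infty$, and discreteness is obtained without classifying the bubbles. Section~\ref{sec:tower} treats towers, and Section~\ref{sec:polygon} constructs the polygonal solutions. Clusters of a different type, in which all bubbles are regular, were found for $\gamma=1$ by Esposito and Wei \cite{EW}. Theorems~\ref{thm:sharp} and~\ref{thm:exist} are proved in Sections~\ref{sec:sharp} and~\ref{sec:exist}.

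\paragraph*{Notation}
We identify $\R^2$ with $\mathbb C$, and write $B(x,r)$ for a disc, $B_r=B(0,r)$ and $\jb x=(1+|x|^2)^{1/2}$. The letter $C$ denotes constants independent of the sequence index. We pass to subsequences without relabelling.

\section{Mass quantization and proof of Theorem~\ref{thm:quant}}\label{sec:quant}

We begin with the first assertion of the theorem.

\begin{lem}\label{lem:discrete}
The sets $\Cg$ and $\Lambda_\gamma$ have finitely many points in each bounded interval.
\end{lem}
\begin{proof}
We may assume $\gamma\notin\{0,\frac12,1\}$. In (R$_0$) we have $c^2=\sum c_j^2$, so both quadratic equations in (R$_\pm$) hold as well. It follows that the three rules preserve the set $(-\infty,-\beta]\cup[1,\infty)$, which therefore contains $\Cg$. In (R$_+$) we have $c^2-\sum c_j^2=c-\sum c_j\ge1$, and in (R$_-$) we have $c^2-\sum c_j^2=\beta(\sum c_j-c)\ge1$. Hence in every rule $k\le c^2$ and $c_j^2\le c^2-1$. By induction on $m$, the set $\{c\in\Cg:c^2<m\}$ is finite. The claim for $\Lambda_\gamma$ follows because $c^2\ge1$ on $\Cg$.
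\end{proof}

The function $F$ is convex, $F(0)=1$, and
\begin{equation}\label{eq:F}
-\gamma\le F'/F\le1,\qquad e^{-|s|}\le F(t+s)/F(t)\le e^{|s|}.
\end{equation}
Moreover $F'/F\to1$ at $+\infty$. If $\gamma>0$ then $F'/F\to-\gamma$ at $-\infty$, while if $\gamma=0$ then $F\le1$ on $(-\infty,0]$. We fix $T>0$ such that
\begin{equation}\label{eq:T}
F'/F\ge\tfrac45\ \text{ on }[T,\infty),\qquad F'/F\le-\tfrac45\gamma\ \text{ on }(-\infty,-T]\ \text{ if }\gamma>0 .
\end{equation}

Let $u_n$ be as in Theorem~\ref{thm:quant}. Since $F(t)\ge e^{-|t|}$, Jensen's inequality shows that $\kappa_n$ is bounded. Take discs $D\Subset D'$, relatively compact in an isothermal chart where $dv_g=V\,dx$, and put $\rho_n=\kappa_nVF(u_n)$. The difference between $u_n$ and the logarithmic potential of $\nu_n|_{D'}$ is bounded in $L^1(D')$ and has bounded Laplacian. Therefore
\begin{equation}\label{eq:grad}
\nabla u_n(x)=-\frac1{2\pi}\int_{D'}\frac{x-z}{|x-z|^2}\,d\nu_n(z)+O(1)\quad\text{in }D,
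\qquad \int_{B(x,r)}|\nabla u_n|\le Cr
\end{equation}
for all discs $B(x,r)\subset D$.

\begin{lem}[Small mass]\label{lem:small}
Suppose $B(x,2r)\subset D$ and $\mu_n(B(x,2r))\le2\pi$. Then $r^2\rho_n\le C\mu_n(B(x,2r))$ in $B(x,r)$, and $r(\nabla u_n)(x+r\,\cdot)$ is bounded in $C^{1/2}(B_1)$.
\end{lem}
\begin{proof}
Let $t$ be the mean of $u_n$ on $B(x,2r)$. Put $v(y)=u_n(x+ry)-t$ and $K=r^2\kappa_nF(t)$. By \eqref{eq:grad} and Poincar\'e's inequality, $\|v\|_{L^1(B_2)}\le C$. By \eqref{eq:F},
\[
C^{-1}Ke^{-|v|}\le r^2\rho_n(x+ry)\le CKe^{|v|},
\]
so Jensen's inequality gives $K\le C\mu_n(B(x,2r))$. Let $w$ be the Dirichlet potential in $B_2$ of the rescaled density of $\nu_n$. This density has $L^1$ norm at most $2\pi$, so $\int_{B_2}e^{3|w|/2}\le C$ by the Brezis--Merle inequality \cite[Theorem~1]{BM}. The function $v-w$ is bounded in $L^1$ and has bounded Laplacian, so it is locally bounded. Thus $\Delta v$ is bounded in $L^{3/2}_{\rm loc}(B_2)$. It follows that $v$, and then $\Delta v$, are locally bounded. Both assertions follow.
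\end{proof}

A \emph{cluster} with mass $m>0$ and charge $c$ is a sequence of discs $B(x_n,R_n)$, defined along a subsequence, such that $x_n$ converges in $D$, $R_n\to0$, and
\[
\mu_n(B(x_n,AR_n))\to m\ \text{ for every }A>0,\qquad \nu_n(B(x_n,R_n))\to8\pi c .
\]
Clusters arise from the following diagonal argument. Suppose that the images of $\mu_n,\nu_n$ under $x\mapsto(x-x_n)/r_n$ converge vaguely to $\mu,\nu$, where either $r_n\to0$ or there is no rescaling. If $q$ is an atom of $\mu$ and $\delta_n\to0$ slowly enough, then $B(x_n+r_nq,\delta_nr_n)$ is a cluster with $m=\mu(\{q\})$ and $8\pi c=\nu(\{q\})$. If $r_n\to0$, $\mu\ne0$ and $A_n\to\infty$ slowly enough, then $B(x_n,A_nr_n)$ is a cluster with $m=\mu(\R^2)$ and $8\pi c=\nu(\R^2)$.

The main step of the proof is the following.

\begin{prop}\label{prop:cluster}
The charge of every cluster belongs to $\Cg$.
\end{prop}

We need two lemmas. The first is the quadratic identity of \cite{RZ12,RT}, at an arbitrary scale.

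\begin{lem}\label{lem:Poh}
For a cluster we have $R_n^2\rho_n\to0$ uniformly on $\partial B(x_n,R_n)$, and $m=8\pi c^2$. Moreover, either $c\ge1$, or $\gamma>0$ and $c\le-\beta$.
\end{lem}
\begin{proof}
Translate $x_n$ to $0$. By Lemma~\ref{lem:small}, $R_n^2\rho_n\to0$ uniformly on $\{R_n/A\le|x|\le AR_n\}$ for every $A>1$. Split the integral in \eqref{eq:grad} into this annulus, its inside and its outside, and let $n\to\infty$ and then $A\to\infty$. We obtain $R_n\nabla u_n=-4c\,x/|x|+o(1)$ on $\partial B_{R_n}$. Multiplying the equation by $x\cdot\nabla u_n$ gives
\[
R_n\int_{\partial B_{R_n}}\Big((\partial_ru_n)^2-\tfrac12|\nabla u_n|^2+\rho_n\Big)
=\int_{B_{R_n}}\Big((2+x\cdot\nabla\log V)\rho_n-b_nV\,x\cdot\nabla u_n\Big).
\]
In the limit, $16\pi c^2=2m$. Finally $-\gamma\mu_n\le\nu_n\le\mu_n$ yields $-\gamma c^2\le c\le c^2$, and $c\ne0$.
\end{proof}

\begin{lem}[No mass in necks]\label{lem:neck}
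Let $B(x_n,r_n)\subset B(x_n,R_n)$ be two clusters whose masses differ by at most $1$. Then they have the same mass and the same charge.
\end{lem}
\begin{proof}
For $r\in[r_n,R_n]$ let $\bar u(r)$ be the mean of $u_n$ on $\partial B(x_n,r)$, and let $q(r)=r^2\kappa_nF(\bar u(r))$. The annulus $\{r_n/2<|x-x_n|<2R_n\}$ has mass at most $1+o(1)$. By Lemma~\ref{lem:small}, $u_n$ has bounded oscillation on each of these circles, so $r^2\rho_n$ is comparable to $q(r)$ there. It suffices to prove that $\int_{r_n}^{R_n}q\,dr/r\to0$. By Lemma~\ref{lem:Poh}, $q(r_n)\to0$ and $q(R_n)\to0$.

Let $c$ be the charge of the outer cluster. For large $n$, the quantity
\[
-r\bar u'(r)=\nu_n(B(x_n,r))/2\pi+O(r^2)
\]
differs from $4c$ by less than $1/5$. Hence either $r\bar u'\le-3.8$ throughout, or $\gamma>0$ and $r\bar u'\ge3.8\beta$ throughout. In particular $\bar u$ is monotone. Consider the interval $\{\bar u>T\}$ and, if $\gamma>0$, the interval $\{\bar u<-T\}$. On each of them, \eqref{eq:T} shows that
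\[
rq'/q=2+(F'/F)(\bar u)\,r\bar u'
\]
has constant sign and modulus at least $1$. So the integral of $q/r$ over such an interval is at most the larger of the values of $q$ at its endpoints. On the rest of $[r_n,R_n]$ we have $q\le Cr^2$. Therefore all these endpoint values tend to zero, and so does the remaining integral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
All clusters have mass at least $8\pi$. So we may argue by induction, assuming the result for all clusters of mass at most $m-1$. Let $B(x_n,R_n)$ have mass $m$ and charge $c$.

Choose a disc $B(z_n,r_n)$ of least radius such that $\mu_n(B(z_n,r_n)\cap B(x_n,R_n))\ge m-1$. The definition of a cluster gives $r_n+|z_n-x_n|=o(R_n)$, so we may replace $x_n$ by $z_n$. Rescale by $x=z_n+r_ny$, and let $\mu,\nu$ be the limit measures on $\R^2$. Then $m-1\le\mu(\R^2)\le m$, and Lemma~\ref{lem:neck} yields
\begin{equation}\label{eq:total}
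\mu(\R^2)=8\pi c^2,\qquad \nu(\R^2)=8\pi c .
\end{equation}
By the minimality of $r_n$, each atom of $\mu$ has mass at most $m-1$. Thus $\mu$ has finitely many atoms $q_1,\dots,q_k$, $k\ge0$, with masses $8\pi c_j^2$ and charges $c_j\in\Cg$.

Fix $y_0\notin\{q_j\}$, and put $t_n=u_n(z_n+r_ny_0)$ and $W=\lim r_n^2\rho_n(z_n+r_ny_0)$. By Lemma~\ref{lem:small}, $W<\infty$ and $u_n(z_n+r_n\,\cdot)-t_n\to v$ in $C^1_{\rm loc}(\R^2\setminus\{q_j\})$. By \eqref{eq:grad} the convergence also holds in $L^1_{\rm loc}(\R^2)$, and $-\Delta v=\nu$.

\underline{Case I}: $W=0$. By \eqref{eq:F}, $\mu$ is purely atomic. So \eqref{eq:total} reads $c=\sum c_j$ and $c^2=\sum c_j^2$, and $k\ge2$. This is the situation of (R$_0$).

\underline{Case II}: $W>0$. Since $r_n^2\kappa_n\to0$, we have $F(t_n)\to\infty$. Either $t_n\to+\infty$, and we set $a=1$; or $\gamma>0$ and $t_n\to-\infty$, and we set $a=-\gamma$. Then $F(t_n+s)/F(t_n)\to e^{as}$ and $(F'/F)(t_n+s)\to a$ locally uniformly in $s$. Hence
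\[
\mu=We^{av}dy+8\pi\sum c_j^2\delta_{q_j},\qquad \nu=aWe^{av}dy+8\pi\sum c_j\delta_{q_j}.
\]
Let $8\pi b=\int We^{av}$. Then \eqref{eq:total} gives
\begin{equation}\label{eq:node}
c=ab+\sum c_j,\qquad c^2=b+\sum c_j^2,\qquad\text{so that}\quad c^2-\frac ca=\sum\Big(c_j^2-\frac{c_j}a\Big).
\end{equation}
The mean of $v$ on $\partial B(q_j,r)$ is $-(4c_j+o(1))\log r$ as $r\to0$. Its mean on $\partial B_r$ is $-(4c+o(1))\log r$ as $r\to\infty$. Since $e^{av}$ is integrable, Jensen's inequality forces $ac_j\le\frac12\le ac$. By Lemma~\ref{lem:Poh}, $ac_j>0$ would imply $ac_j\ge1$. Thus $ac_j<0<ac$. This is the situation of (R$_+$) if $a=1$, and of (R$_-$) if $a=-\gamma$.

The proof is complete if $\gamma\notin\{0,\frac12,1\}$. If $\gamma=0$, all charges are positive. So only Case~II with $a=1$ and $k=0$ can occur, and $c=1$.

Let $\gamma\in\{\frac12,1\}$, so that the $c_j$ are integers. In Case~I, $c$ is an integer. In Case~II, $w=av+\log(a^2W)$ satisfies
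\[
-\Delta w=e^w-4\pi\sum n_j\delta_{q_j},\qquad n_j=-2ac_j\in\N,\qquad \int_{\R^2}e^w=8\pi a^2b<\infty .
\]
For such an equation with integer $n_j$, it is known that $\int e^w\in8\pi\N$; see \cite{LWYZ}, or \cite[Theorem~A]{JY}. Since $1/a\in\Z$, we get $ab\in\Z$, and $c\in\Z$ by \eqref{eq:node}. This concludes the case $\gamma=1$, because $\mathcal T_1=\Z\setminus\{0\}$. For $\gamma=\frac12$, note that $\mathcal T_{1/2}$ consists of the nonzero integers $c$ with $3\mid c(c-1)$. Since $c(c+2)\equiv c(c-1)\pmod3$, in all cases $c(c-1)\equiv\sum c_j(c_j-1)\equiv0\pmod 3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $\mu_n\wto\mu$ and $\nu_n\wto\nu$ in $\Om$. By Lemma~\ref{lem:Poh} and Proposition~\ref{prop:cluster}, $\mu$ has finitely many atoms $p_i$, with masses $8\pi c_i^2$ and charges $c_i\in\Cg$. Away from them, Lemma~\ref{lem:small}, the $L^1_{\rm loc}$ bound and elliptic estimates give $u_n\to u_0$ in $C^2_{\rm loc}$. If there are no atoms, (i) holds.

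Otherwise $-\Delta_gu_0=\nu+b_0$, and the mean of $u_0$ on the coordinate circle of radius $r$ about $p_1$ is $-(4c_1+o(1))\log r$. By \eqref{eq:T} and Jensen's inequality, the mean of $F(u_0)$ on this circle exceeds $r^{-3}$ for small $r$. Fatou's lemma gives $\int_\Om F(u_n)\,dv_g\to\infty$. Hence $\kappa_n\to0$, and $\mu$ and $\nu$ vanish outside the points $p_i$.
\end{proof}

We now record the global form of the result. On a closed surface $M$, Neri's equation is \eqref{eq:local} with $\int_Mu_n\,dv_g=0$ and $b_n=-\nu_n(M)/|M|$.

\begin{prop}\label{prop:global}
Let $(\lambda_n,u_n)$ solve \eqref{eq:Neri}, or Neri's equation on a closed surface, with $\lambda_n\to\lambda_0$. Along a subsequence, either $u_n$ converges uniformly to a solution, or alternative (ii) of Theorem~\ref{thm:quant} holds and $\lambda_0=8\pi\sum c_i^2\in\Lambda_\gamma$.
\end{prop}
\begin{proof}
Green's representation bounds $u_n$ in $L^1$, so Theorem~\ref{thm:quant} applies. For \eqref{eq:Neri}, a subsequence is uniformly bounded near $\partial\Om$ by \cite[Theorem~1]{RT}, which holds for every $\calP$. So in case (i) the sequence is uniformly bounded, and in case (ii) no mass is left at the boundary. Since $\mu_n$ has total mass $\lambda_n$, the claim follows.
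\end{proof}

\section{Radial solutions}\label{sec:tower}

For equation \eqref{eq:two}, towers were constructed in \cite{GP,PR}. An ODE argument provides them in the disc for every $\calP$.

\begin{prop}\label{prop:tower}
Every $c\in\Tg$ is attained.
\end{prop}

Let $u$ be the radial solution of $-\Delta u=F'(u)$ in $\R^2$ with value $L$ at the origin. It is globally defined, because $\frac12u_r^2+F(u)$ is nonincreasing. In the variable $t=\log r$, put $p=-\dot u/4$, $q=e^{2t}F(u)$ and $A=(F'/F)(u)$. Then
\begin{equation}\label{eq:ode}
\dot p=Aq/4,\qquad \dot q=(2-4Ap)\,q,\qquad \int_{B_r}F(u)\,dx=\pi(8p^2+q).
\end{equation}
The last identity follows from $\frac d{dt}(8p^2+q)=2q$.

\begin{lem}\label{lem:ode}
Consider a sequence of such solutions. Assume that either
\begin{enumerate}
\item[(a)] $L\to+\infty$, in which case we put $c=0$; or
\item[(b)] $(p,q)\to(c,0)$ at some zeros $t_0$ of $u$, where $c<0$.
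\end{enumerate}
Then $(p,q)\to(1-c,0)$ at some (later) zeros of $u$.
\end{lem}
\begin{proof}
In case (b), \eqref{eq:ode} gives $(p,q)\to(c,0)$ uniformly on $[t_0,t_0+\tau]$ for each fixed $\tau$. So we can choose $t_1>t_0$ with $u(t_1)\to+\infty$ and $(p,q)(t_1)\to(c,0)$. Let $t_2>t_1$ be the first time at which $u$ returns to the value $u(t_1)$. In case (a), let $t_1=-\infty$ and let $t_2$ be the first time at which $u=L/2$. These times exist because $\ddot u\le-F'(T)e^{2t}$ while $u\ge T$.

On $(t_1,t_2)$ we have $A=1+o(1)$, $p$ increases, and $dq/dp=8/A-16p$. With $p_1=p(t_1)$, this gives
\[
q=q(t_1)+8(p-p_1)(1+o(1)-p-p_1),\qquad \frac{du}{dp}=-\frac{16p}{Aq}.
\]
Since $q>0$, we have $p\le1-c+o(1)$. Next, $\max_{(t_1,t_2)}u-u(t_2)\to\infty$. This is clear in case (a). In case (b) it follows from Fatou's lemma, since the difference equals $\int_{p_1}^016|p|(Aq)^{-1}dp$. On the other hand, $du/dp$ is bounded for $0\le p\le1-c-\eta$, for each $\eta>0$. Therefore $p(t_2)\to1-c$, and so $q(t_2)\to0$.

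After $t_2$, as long as $u\ge T$, the function $p$ increases and $\dot q\le-q$ by \eqref{eq:T}. Hence $(p,q)=(1-c,0)+o(1)$ until $u$ reaches $T$. From there $u$ reaches $0$ in a bounded time, during which $(p,q)$ changes by $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
The proof of Lemma~\ref{lem:ode} uses only that $F'/F$ is bounded and tends to $1$ at $+\infty$. So for $\gamma>0$ it also applies to $-\gamma u$, with $F$ replaced by $\gamma^2F(-\beta\,\cdot)$. Thus $L\to-\infty$ leads to the limit $p\to-\beta$, and a limit $c>0$ is followed by the limit $-\beta-c$. Iterating, we obtain the two sequences
\[
1,\ -1-\beta,\ 2+\beta,\ -2-2\beta,\ \dots\qquad\text{and}\qquad-\beta,\ 1+\beta,\ -1-2\beta,\ 2+2\beta,\ \dots,
\]
which exhaust $\Tg$. For $\gamma=0$ only the first step is needed.

Suppose $(p,q)\to(c,0)$ at a zero $t=\log R$. Then $u(R\,\cdot)$ solves \eqref{eq:Neri} in the unit disc, with $\kappa=R^2=q\to0$ and $\lambda=\pi(8p^2+q)\to8\pi c^2$. So the sequence is unbounded. By Proposition~\ref{prop:global} and radial symmetry it concentrates at the origin, and its charge is $c$ because $\nu(B_1)=8\pi p$.
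\end{proof}

\section{Polygonal clusters}\label{sec:polygon}

Let $0<\gamma<1$. For $N\ge0$ let $\xi_N$ be the positive root of $\xi(\xi-\beta)=N(1+\beta)$. Thus $-\xi_N$ is the result of applying (R$_-$) to $N$ unit charges. Put
\[
\theta_N=2\gamma\xi_N-1=\sqrt{1+4N\gamma(1+\gamma)},\qquad \delta=\min\{2\gamma,2-2\gamma\}.
\]
We call an integer $N\ge2$ \emph{admissible} if
\begin{equation}\label{eq:adm}
|\theta_N-N\delta|<1\qquad\text{and}\qquad1+N\delta+\theta_N<2N .
\end{equation}

\begin{prop}\label{prop:polygon}
If $N$ is admissible, then $-\xi_N$ is attained.
\end{prop}

When $\calP$ has no atoms at $1$ and $-\gamma$, the nonlinearity approaches pure exponentials at no specified rate. We therefore set up a fixed point problem for the rescaled vorticities and solve it by degree theory, which requires no rate. The use of a multiplier for the translations of the small bubbles is borrowed from the usual finite-dimensional reduction.

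We fix an admissible $N$ and write $\xi=\xi_N$, $\theta=\theta_N$ and $\omega=e^{2\pi i/N}$. Note that $\gamma\xi>1$. A function is \emph{symmetric} if it is invariant under $x\mapsto\omega x$ and $x\mapsto\bar x$.

\subsection{The large bubble}

We use the following theorem of Umehara and Yamada \cite{UY}, see also \cite{Er}. Let $\vartheta_1,\vartheta_2,\vartheta_3>0$ satisfy
\begin{equation}\label{eq:UY}
\sum_i\cos^2\pi\vartheta_i+2\prod_i\cos\pi\vartheta_i<1 .
\end{equation}
Then the Riemann sphere carries a unique conformal metric of curvature $1$ with conical singularities of angles $2\pi\vartheta_1,2\pi\vartheta_2,2\pi\vartheta_3$ at $0,1,\infty$.

\begin{lem}\label{lem:cone}
There is a symmetric solution of
\[
-\Delta w=e^w-8\pi\gamma\sum_{j=1}^N\delta_{\omega^j}\ \text{ in }\R^2,\qquad w=-4\gamma\xi\log|x|+O(1)\ \text{ at }\infty .
\]
It satisfies $\int e^w=8\pi\gamma(N+\xi)$. The only bounded symmetric solution of $\Delta\varphi+e^w\varphi=0$ is $\varphi=0$.
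\end{lem}
\begin{proof}
By \eqref{eq:adm} and $\theta>1$, the numbers $A_1=\pi/N$, $A_2=\pi\delta$, $A_3=\pi\theta/N$ satisfy the strict triangle inequalities, and their half-sum $S$ is less than $\pi$. Hence
\[
1-\sum\cos^2A_i+2\prod\cos A_i=4\sin S\prod\sin(S-A_i)>0 .
\]
Since $\cos\pi(1+2\gamma)=-\cos\pi\delta$, this is \eqref{eq:UY} for $(1/N,\,1+2\gamma,\,\theta/N)$. Also $A_i\in(0,\pi)$, so neither $2\gamma$ nor $\theta/N$ is an integer. By uniqueness, the corresponding metric is invariant under conjugation. Its pull-back by $z\mapsto z^N$, written as $\frac12e^w|dz|^2$, gives $w$. The value of $\int e^w$ follows by integrating the equation.

For the last assertion we use the quadratic differential classically associated with $\varphi$, cf.\ \cite{MR}. The equations for $w$ and $\varphi$ show that $Q=\varphi_{zz}-w_z\varphi_z$ is holomorphic away from the points $\omega^j$. The coefficient $e^w$ is H\"older continuous, and so is $|z|^{-4}e^{w(1/z)}$ near $0$, because $\gamma\xi>1$. Thus $\varphi$ is $C^2$ on the sphere, and
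\begin{equation}\label{eq:wz}
w_z=\frac{2\gamma}{z-\omega^j}+O(1)\ \text{ near }\omega^j,\qquad w_z=-\frac{2\gamma\xi}z+O(|z|^{-2})\ \text{ near }\infty .
\end{equation}
So $Q$ has at most simple poles, and $Q=O(|z|^{-3})$ at infinity. By symmetry, $z^2Q$ is a rational function of $z^N$. This function has at most one pole, which is simple, and it vanishes at $0$ and $\infty$. Hence $Q=0$.

It follows that $Y=e^{-w}\varphi_{\bar z}$ is holomorphic away from the $\omega^j$, and it is rational by its growth. It satisfies $Y(\omega z)=\omega Y(z)$, and
\[
Y_z+w_zY=-\varphi/4
\]
is bounded. Suppose $Y\ne0$. If $Y$ has order $k$ at $\omega^j$, then $k+2\gamma\ne0$, so \eqref{eq:wz} forces $k\ge1$. Thus $Y$ is a nonconstant polynomial in $z^N$ multiplied by $z$. Its degree $k'$ satisfies $k'\ge N+1$ and $k'\equiv1\pmod N$. Boundedness at infinity now forces $k'=2\gamma\xi=\theta+1$, which contradicts $\theta/N\notin\Z$. Therefore $Y=0$ and $\varphi=0$.
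\end{proof}

\subsection{The fixed point problem}

Let $s_0=2(1+\gamma)\xi$. Since $4(s_0-\xi)-2(1+s_0)=4\gamma\xi-2>0$, we can fix $\sigma\in(0,1)$ with
\begin{equation}\label{eq:sigma}
4(s_0-\xi)>(2+\sigma)(1+s_0).
\end{equation}
Let $X=L^2(\R^2,\jb x^{2+\sigma}dx)$. It embeds in $L^1$, and it contains every function bounded by $C\jb x^{-2-\sigma}$. For $h\in X$ put $\LL h(x)=-\frac1{2\pi}\int\log|x-y|\,h(y)\,dy$. Uniformly for $h$ in bounded subsets of $X$, the functions $\LL h$ are locally bounded in $C^{1/2}$, and
\begin{equation}\label{eq:pot}
\LL h(x)+\frac{\log|x|}{2\pi}\int h\to0\qquad\text{as }|x|\to\infty .
\end{equation}
Indeed, $\log(|x-y|/|x|)\to0$ in $L^2(\jb y^{-2-\sigma}dy)$, by dominated convergence on $|y|\le|x|/2$ and by scaling on the complement.

Our unknown is $\mathbf z=(g,h,\tau,s)\in X\times X\times\R^2$, where $g$ is symmetric and $h$ is even in $y_2$. It ranges in a small closed ball $\mathcal B$ centered at
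\[
\mathbf z_0=(g_0,h_0,N+\xi,s_0),\qquad g_0=\beta e^w,\qquad h_0=8e^U,\quad U(y)=-2\log(1+|y|^2).
\]
We put
\[
a=\frac1{8\pi}\int h,\qquad b=\frac1{8\pi}\int g,\qquad d=b-Na .
\]
At $\mathbf z_0$ these numbers equal $1$, $N+\xi$ and $\xi$. For large $R$ let $\ee=R^{-s}$, and let $u$ solve
\begin{equation}\label{eq:defu}
-\Delta u=\sum_{j=1}^N\ee^{-2}h\Big(\frac{\omega^{-j}x-1}\ee\Big)-g(x)\ \text{ in }B_R,\qquad u=0\ \text{ on }\partial B_R .
\end{equation}
The function $u$ is symmetric.

Let $F_+$ and $F_-$ be the contributions of $\alpha>0$ and $\alpha<0$ to $F$, and let $f_\pm=\pm F_\pm'$. Then $0<f_\pm\le F_\pm$ and $F'=f_+-f_-$. Define
\[
K_+=\frac8{\ee^2f_+(u(1))},\qquad K_-=\frac{8\pi\tau}{\int_{B_R}f_-(u)},\qquad \Phi=K_+F_++K_-F_- .
\]
With $\Sigma=\{x\in B_R:|\arg x|<\pi/N\}$, we set
\[
\hat g=K_-f_-(u)\mathbf 1_{B_R},\qquad \hat h(y)=\ee^2K_+\big(f_+(u)\mathbf 1_\Sigma\big)(1+\ee y),
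\]
\[
P_R=\frac1{16\pi}\Big[\frac R2\int_{\partial B_R}(\partial_ru)^2-2\int_{B_R}\big(\Phi(u)-\Phi(0)\big)\Big],\qquad
Q_R=\frac{\log(K_+/K_-)}{\log R}.
\]
Finally, fix $Z(y)=y_1\zeta(y)$, where $0\not\equiv\zeta\in C_c^\infty(B_1)$ is radial and nonnegative. Let $\Pi h=h-Z\int hZ/\int Z^2$. We look for zeros of
\[
\mathcal F_R(\mathbf z)=(g-\hat g,\ h-\Pi\hat h,\ P_R,\ Q_R).
\]
For fixed $R$, the map $\mathbf z\mapsto u$ is continuous and bounded from $\mathcal B$ into $W^{2,2}(B_R)$, hence compact into $C(\overline{B_R})$. The functions $\hat g,\hat h\in X$ depend continuously on $(u,\tau,s)\in C(\overline{B_R})\times\R^2$. So $\mathcal F_R$ is a compact perturbation of the identity.

\begin{lem}\label{lem:limit}
If $\mathcal B$ is small enough, then $\mathcal F_R\to\mathcal F_\infty$ uniformly on $\mathcal B$ as $R\to\infty$, where
\[
\mathcal F_\infty(\mathbf z)=\Big(g-\frac{8\pi\tau E_-}{\int E_-},\ \ h-8\,\Pi E_+,\ \ d^2-\beta\tau-\frac N\pi\int E_+,\ \ (2-4a)s+4(1+\gamma)d\Big)
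\]
and $E_+=e^{\LL h-\LL h(0)}$, $E_-=|x^N-1|^{4\gamma a}e^{\gamma\LL g}$.
\end{lem}
\begin{proof}
All estimates below are uniform on $\mathcal B$. Put $H_-=4d\log R$ and $H_+=u(1)$. By \eqref{eq:pot}, the logarithmic potential of the right hand side of \eqref{eq:defu} equals $H_-+o(1)$ on $\partial B_R$. The maximum principle gives
\[
u(x)+H_-=\sum_j\Big[\LL h\Big(\frac{\omega^{-j}x-1}\ee\Big)+4a\log\frac1\ee\Big]-\LL g(x)+o(1)\quad\text{in }B_R .
\]
Using \eqref{eq:pot} again, we deduce that
\begin{align}
u+H_-&=-4a\sum_j\log(\ee+|x-\omega^j|)+4b\log\jb x+O(1)\quad\text{in }B_R,\label{eq:glob}\\
u+H_-&\to-\beta\log E_-\quad\text{locally uniformly in }\R^2\setminus\{\omega^j\},\label{eq:out}\\
u(1+\ee y)-H_+&\to\log E_+(y)\quad\text{locally uniformly in }\R^2,\label{eq:in}
\end{align}
and that $H_+=4(as-d)\log R+O(1)$. In particular $H_\pm\to+\infty$. The logarithmic derivatives of $f_+,F_+$ tend to $1$ at $+\infty$, and those of $f_-,F_-$ tend to $-\gamma$ at $-\infty$. Hence, locally uniformly on the respective sets,
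\begin{equation}\label{eq:ratios}
\frac{(f_+,F_+)(u(1+\ee y))}{f_+(H_+)}\to(1,1)\,E_+(y),\qquad
\frac{(f_-,F_-)(u)}{f_-(-H_-)}\to(1,\beta)\,E_- .
\end{equation}

\textit{Claim.} We have
\[
F_-(u)\le Cf_-(-H_-)\jb x^{-3}\ \text{ in }B_R,\qquad F_+(u(1+\ee y))\le Cf_+(H_+)\jb y^{-2-\sigma}\ \text{ if }1+\ee y\in\Sigma .
\]
Proof of the Claim. The limits of the logarithmic derivatives and the monotonicity of $F_\pm$ imply the following. For every $\eta>0$, all $H\ge0$ and all $t$ bounded above,
\[
F_+(H+t)\le C_\eta f_+(H)e^{(1-\eta)\max\{t,-H\}},\qquad
F_-(-H-t)\le C_\eta f_-(-H)e^{(1-\eta)\gamma\max\{t,-H\}} .
\]
By \eqref{eq:glob}, both $-(u+H_-)$ and $-H_-$ are at most $-4d\log\jb x+C$ in $B_R$. Since $\gamma d>1$ on $\mathcal B$, the first bound follows.

Now let $x=1+\ee y\in\Sigma$. By \eqref{eq:glob}, $u(x)-H_+=-4a\log\jb y+O(1)$ if $|x|\le2$, and $u(x)\le C$ if $|x|\ge2$. Since $\jb y\le CR^{1+s}$, we also have $H_+\ge\frac{4(as-d)}{1+s}\log\jb y-C$. By \eqref{eq:sigma}, the second bound follows for small $\mathcal B$ and $\eta$. The Claim is proved.

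By the Claim and \eqref{eq:ratios}, $\hat g\to8\pi\tau E_-/\int E_-$ and $\hat h\to8E_+$ in $X$, and
\begin{equation}\label{eq:Phi}
\int_{B_R}\Phi(u)\to8N\int E_++8\pi\beta\tau .
\end{equation}
Since $\log f_+(H_+)\sim H_+$ and $\log f_-(-H_-)\sim\gamma H_-$, we find
\[
\frac{\log K_+}{\log R}\to2s-4(as-d),\qquad \frac{\log K_-}{\log R}\to-4\gamma d .
\]
This gives the limit of $Q_R$. By \eqref{eq:sigma} and $\gamma d>1$, it also gives $R^2K_\pm\to0$, so that $R^2\Phi(0)\to0$.

Finally, $u(Rz)\to4d\log|z|$ uniformly on $\frac12\le|z|\le1$. The Laplacian of $u(Rz)$ has $L^2$ norm $O(R^{-\sigma/2})$ on this annulus, and $u(Rz)=0$ for $|z|=1$. Boundary $W^{2,2}$ estimates and the trace theorem yield $\frac R2\int_{\partial B_R}(\partial_ru)^2\to16\pi d^2$. Together with \eqref{eq:Phi}, this gives the limit of $P_R$.
\end{proof}

\begin{lem}\label{lem:nondeg}
We have $\mathcal F_\infty(\mathbf z_0)=0$, and $\mathcal F_\infty'(\mathbf z_0)$ is invertible.
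\end{lem}
\begin{proof}
At $\mathbf z_0$ we have $E_+=e^U$, $\int e^U=\pi$ and $\int e^UZ=0$. Also $w-\log E_-$ is bounded and harmonic, hence constant. So the first two components vanish. The last two vanish by the definitions of $\xi$ and $s_0$.

We have $|\LL h(x)|\le C\|h\|_X(1+\log\jb x)$. Moreover, at $\mathbf z_0$ the functions $E_\pm$ are $O(\jb x^{-4})$, and $E_-$ vanishes like a positive power at the points $\omega^j$. Hence $\mathcal F_\infty$ is $C^1$ near $\mathbf z_0$. It is a compact perturbation of the identity by Lemma~\ref{lem:limit}, and so is its derivative. It remains to show that an element $(\dot g,\dot h,\dot\tau,\dot s)$ of the kernel vanishes.

Put $\varphi=\LL\dot h-\LL\dot h(0)$. It is even in $y_2$ and grows at most logarithmically. The second component of the linearized equation gives, for some $\chi\in\R$,
\[
-\Delta\varphi=\dot h=8e^U\varphi-\chi Z,\qquad \int\dot hZ=0 .
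\]
The bounded solutions of $\Delta\psi+8e^U\psi=0$ are spanned by $\partial_1U$, $\partial_2U$ and $\psi_0=(1-|y|^2)/(1+|y|^2)$; see \cite{BP}. Testing the equation with $\partial_1U$ gives $\chi\int Z\partial_1U=0$, so $\chi=0$. Testing it with $1+\psi_0$ gives $\int\dot h=0$. In both computations the test function decays, so there is no contribution from infinity. By \eqref{eq:pot}, $\varphi$ is bounded. Evenness and $\varphi(0)=0$ make it a multiple of $\partial_1U$, and $\int e^U\varphi Z=0$ forces $\varphi=0$. Thus $\dot h=0$.

Integrating the first component gives $\int\dot g=8\pi\dot\tau$, so $d$ varies by $\dot\tau$. The third component becomes $(2\xi-\beta)\dot\tau=0$, whence $\dot\tau=0$. The fourth then gives $\dot s=0$. Finally, the first component reads $\dot g=g_0\phi$, where $\phi=\gamma\LL\dot g-\mathrm{const}$. This function is symmetric, it is bounded because $\int\dot g=0$, and $-\Delta\phi=e^w\phi$. Lemma~\ref{lem:cone} gives $\phi=0$, so $\dot g=0$.
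\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polygon}]
By Lemma~\ref{lem:nondeg}, on every sufficiently small ball about $\mathbf z_0$ the map $\mathcal F_\infty$ is bounded away from zero on the boundary and has Leray--Schauder degree $\pm1$. By Lemma~\ref{lem:limit}, $\mathcal F_R$ has the same degree for large $R$. So $\mathcal F_R$ has zeros $\mathbf z_R\to\mathbf z_0$ as $R\to\infty$.

At such a zero, $K_+=K_-=:K$, and \eqref{eq:defu} becomes
\[
-\Delta u=KF'(u)-\chi\sum_j\ee^{-2}Z\Big(\frac{\omega^{-j}x-1}\ee\Big)\quad\text{in }B_R
\]
for some $\chi\in\R$. Multiply by $x\cdot\nabla u$ and integrate, noting that $KF'=\Phi'$. We obtain
\[
0=16\pi P_R=\frac{\chi N}\ee\int Z(y)\,(e_1+\ee y)\cdot\nabla_y\big[u(1+\ee y)\big]\,dy .
\]
By \eqref{eq:in} and an integration by parts, the last integral tends to $\int Z\partial_1U\ne0$. Hence $\chi=0$ for large $R$.

Thus $u(R\,\cdot)$ solves \eqref{eq:Neri} in the unit disc with $\kappa=KR^2\to0$. By \eqref{eq:Phi},
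\[
\lambda=K\int_{B_R}F(u)\to8\pi N+8\pi\beta(N+\xi)=8\pi\xi^2 .
\]
By \eqref{eq:glob}, $u(R\,\cdot)$ is locally bounded outside the origin, so $\mu$ and $\nu$ concentrate there. Finally $\nu(B_1)=\int_{B_R}KF'(u)\to8\pi N-8\pi(N+\xi)=-8\pi\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Part (i) is Proposition~\ref{prop:tower}. For part (ii), let $\gamma\in(0,1)\setminus\{\frac12\}$.

\medskip\noindent\textit{A charge outside $\Tg$.}
The negative elements of $\Tg$ are $-\beta,\,-1-\beta,\,-1-2\beta,\,-2-2\beta,\dots$, and their mutual distances are at least $1$. On them, the function
\[
e(c)=\frac{c(c+\beta)}{1+\beta}
\]
takes the increasing values $0,\,1,\,1+2\beta,\,4+2\beta,\dots$, whereas $e(-\xi_N)=N$. Since $\beta>1$ and $\beta\ne2$, we have $-\xi_5\notin\Tg$.

\underline{Case I}: $\gamma<\frac12$. Here $\delta=2\gamma$, and squaring shows that
\begin{equation}\label{eq:first}
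|\theta_N-2\gamma N|<1\qquad\text{for }2\le N<1+2\beta .
\end{equation}
This applies to $N=5$. Also $\theta_5<4$, so $1+5\delta+\theta_5<10$. Hence $5$ is admissible.

\underline{Case II}: $\frac12<\gamma\le\frac58$. Here $4<\theta_5<\frac{19}4$ and $\frac{15}4\le5\delta<5$, so $|\theta_5-5\delta|<1$. The second condition in \eqref{eq:adm} reads $\theta_5<10\gamma-1$, which is equivalent to $\gamma>\frac12$. Again $5$ is admissible.

\underline{Case III}: $\gamma>\frac58$. Here $\delta<\frac34$. The sequence $\psi_N=\theta_N-N\delta$ is concave, tends to $-\infty$, and has increments larger than $-\delta$. Moreover $\psi_3>\sqrt{13}-\frac94>1$. Let $N\ge4$ be the first index with $\psi_N<1$. Then $-1<\psi_{N+1}<\psi_N<1$. For $N'\in\{N,N+1\}$ we also have $1+N'\delta+\theta_{N'}<2+2N'\delta<2N'$. So $N$ and $N+1$ are both admissible. By strict concavity, $0<\xi_{N+1}-\xi_N<\xi_1-\xi_0=1$. Hence at least one of $-\xi_N,-\xi_{N+1}$ is not in $\Tg$.

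In each case, Proposition~\ref{prop:polygon} gives an attained charge outside $\Tg$.

\medskip\noindent\textit{A mass outside $8\pi\N$.}
If $\beta\notin\N$, then $\beta^2$ and $(1+\beta)^2$ cannot both be integers, and we use part (i). Let $\beta\ge3$ be an integer. Since $\xi_N^2=\beta\xi_N+N(1+\beta)$, it suffices to find an admissible $N$ with $\xi_N$ irrational. This means that $\beta^2+4N(1+\beta)$ is not a square. For $N=5$ this number is $(\beta+10)^2-80$, which is a square only if $\beta+10\in\{9,12,21\}$. So $N=5$ works unless $\beta=11$.

If $\gamma\le\frac14$, then \eqref{eq:first} implies $1+N\delta+\theta_N<2+4\gamma N\le2N$. Therefore
\begin{equation}\label{eq:quarter}
\text{for }\gamma\le\tfrac14,\text{ every integer }N\text{ with }2\le N<1+2\beta\text{ is admissible.}
\end{equation}
For $\beta=11$ we may thus take $N=2$, which gives the non-square $217$. \qed

\begin{rem}\label{rem:exact}
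For $0<\gamma\le\frac14$, the charges in $(-1-2\beta,0)$ which occur are exactly the numbers $-\xi_N$ with $0\le N<1+2\beta$. They are attained by \eqref{eq:quarter} and Proposition~\ref{prop:tower}.

Conversely, $e$ is nonnegative on $\Cg$ and is additive under (R$_-$) and (R$_0$). The quantity $c(c-1)$ is nonnegative on $\Cg$ and is additive under (R$_+$) and (R$_0$). A positive $c\in\Cg$ other than $1$ arises from one of the last two rules, with some $c_j\le-\beta$. So $c\ge1+\beta$ and $e(c)\ge1+2\beta$. By induction, every $c\in\Cg$ with $e(c)<1+2\beta$ has $e(c)\in\Z$.
\end{rem}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

Once Proposition~\ref{prop:global} is available, we can use the minimax scheme of \cite{DJLW,Dj,DR}. We give a short version, based on a comparison between the functionals
\[
J_\lambda(u)=\frac12\|\nabla u\|_2^2-\lambda\log\int_\Om F(u),\qquad I_\lambda(u)=\frac12\|\nabla u\|_2^2-\lambda\log\int_\Om e^u
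\]
on $H_0^1(\Om)$. Since $J_\lambda(u)\ge I_\lambda(|u|)$, the Moser--Trudinger inequality provides a minimizer for $\lambda<8\pi$. Let $\lambda_0\notin\Lambda_\gamma$ be larger than $8\pi$. Choose $k\ge1$ and $8\pi k<\lambda'<\lambda_0<\lambda''<8\pi(k+1)$. Below, $\lambda$ ranges in $[\lambda',\lambda'']$.

Let $\Gamma\subset\Om$ be a smooth simple closed curve which surrounds a point $z_0\notin\overline\Om$. The map $(x-z_0)/|x-z_0|$ has degree one on $\Gamma$. After multiplying it by $e^{i\psi}$ with a suitable $\psi\in C(\overline\Om,\R)$, we obtain a continuous map $\Theta:\overline\Om\to S^1$ which restricts to a homeomorphism of $\Gamma$ onto $S^1$. For a probability measure $\varsigma$ on $\overline\Om$ put
\[
m(\varsigma)=\Big(\int\Theta^j\,d\varsigma\Big)_{j=1}^k\in\mathbb C^k .
\]
If $\varsigma$ is supported on at most $k$ points, then $m(\varsigma)\ne0$. Indeed, some polynomial of degree at most $k$ equals $1$ at $0$ and vanishes on $\Theta(\supp\varsigma)$. Let $\Gamma_k$ be the set of such measures supported in $\Gamma$. By Carath\'eodory's theorem \cite{Ca}, $m$ is a homeomorphism of $\Gamma_k$ onto the boundary of the convex hull $K$ of $\{(z,\dots,z^k):|z|=1\}$, and $0$ is an interior point of $K$.

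Put $\mathcal M(u)=m\big(e^{|u|}dx/\int e^{|u|}\big)$. We recall that if $I_{\lambda''}(v_n)\to-\infty$, then every weak limit of $e^{v_n}/\int e^{v_n}$ is supported on at most $k$ points; see \cite[Section~2.2]{DR}, with $\calP=\delta_1$. Hence there is $A>0$, independent of $\lambda$, such that
\begin{equation}\label{eq:low}
J_\lambda(u)\le-A\quad\Longrightarrow\quad I_\lambda(|u|)\le-A\quad\Longrightarrow\quad\mathcal M(u)\ne0 .
\end{equation}

For $\varsigma\in\Gamma_k$ and a fixed $r_0<\operatorname{dist}(\Gamma,\partial\Om)$, let
\[
v_\varsigma(x)=\Big(\log\int\frac{r_0^4}{(\ee^2+|x-y|^2)^2}\,d\varsigma(y)\Big)^+\in H_0^1(\Om).
\]
We have $|\nabla v_\varsigma|\le\min\{2/\ee,\,4/\operatorname{dist}(x,\supp\varsigma)\}$. Therefore, as $\ee\to0$ and uniformly in $\varsigma$,
\[
\tfrac12\|\nabla v_\varsigma\|_2^2\le16\pi k\log\tfrac1\ee+C,\qquad \log\int e^{v_\varsigma}=2\log\tfrac1\ee+O(1),\qquad \mathcal M(v_\varsigma)\to m(\varsigma).
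\]
Fix $t_0>1$ with $8\pi kt_0^2<\lambda'$. Since $F(t_0v)\ge\calP([1/t_0,1])e^v$ for $v\ge0$, we can fix $\ee$ so small that $J_\lambda(t_0v_\varsigma)\le-A-1$ and $I_\lambda(tv_\varsigma)\le-A$ for $1\le t\le t_0$. We also require that $|\mathcal M(v_\varsigma)-m(\varsigma)|<\operatorname{dist}(0,\partial K)$.

Consider the continuous maps $f:K\to H_0^1(\Om)$ such that $f(m(\varsigma))=t_0v_\varsigma$ for $\varsigma\in\Gamma_k$, and put $\ell_\lambda=\inf_f\max_KJ_\lambda\circ f$. By \eqref{eq:low} and the choice of $\ee$, the map $\mathcal M\circ f|_{\partial K}$ is homotopic to the inclusion in $\mathbb C^k\setminus\{0\}$. So $\mathcal M\circ f$ has a zero in $K$, and \eqref{eq:low} gives $\ell_\lambda\ge-A$. Thus $\ell_\lambda$ is finite and exceeds the values of $J_\lambda\circ f$ on $\partial K$.

The functional $u\mapsto\log\int F(u)$ is convex and $C^2$, with compact gradient. Under these conditions, Struwe's monotonicity trick \cite{St}, in the form \cite[Proposition~4.1]{RZ}, shows that $\ell_\lambda$ is a critical value of $J_\lambda$ for almost every $\lambda\in[\lambda',\lambda'']$. We obtain solutions $(\lambda_n,u_n)$ of \eqref{eq:Neri} with $\lambda_n\to\lambda_0$. Since $\lambda_0\notin\Lambda_\gamma$, Proposition~\ref{prop:global} shows that a subsequence converges to a solution with $\lambda=\lambda_0$. \qed

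\begin{thebibliography}{99}
\bibitem{BP} S.~Baraket, F.~Pacard, Construction of singular limits for a semilinear elliptic equation in dimension 2, Calc.\ Var.\ 6 (1998), 1--38.
\bibitem{BM} H.~Brezis, F.~Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm.\ Partial Differential Equations 16 (1991), 1223--1253.
\bibitem{Ca} C.~Carath\'eodory, \"Uber den Variabilit\"atsbereich der Fourier'schen Konstanten von positiven harmonischen Funktionen, Rend.\ Circ.\ Mat.\ Palermo 32 (1911), 193--217.
\bibitem{DR} F.~De Marchis, T.~Ricciardi, Existence of stationary turbulent flows with variable positive vortex intensity, arXiv:1607.07051.
\bibitem{DJLW} W.~Ding, J.~Jost, J.~Li, G.~Wang, Existence results for mean field equations, Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire 16 (1999), 653--666.
\bibitem{Dj} Z.~Djadli, Existence result for the mean field problem on Riemann surfaces of all genuses, Commun.\ Contemp.\ Math.\ 10 (2008), 205--220.
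\bibitem{Er} A.~Eremenko, Metrics of positive curvature with conic singularities on the sphere, Proc.\ Amer.\ Math.\ Soc.\ 132 (2004), 3349--3355.
\bibitem{EW} P.~Esposito, J.~Wei, Non-simple blow-up solutions for the Neumann two-dimensional sinh-Gordon equation, Calc.\ Var.\ 34 (2009), 341--375.
\bibitem{GP} M.~Grossi, A.~Pistoia, Multiple blow-up phenomena for the sinh-Poisson equation, Arch.\ Ration.\ Mech.\ Anal.\ 209 (2013), 287--320.
\bibitem{JWY} A.~Jevnikar, J.~Wei, W.~Yang, Classification of blow-up limits for the sinh-Gordon equation, arXiv:1602.02437.
\bibitem{JY} A.~Jevnikar, W.~Yang, Analytic aspects of the Tzitz\'eica equation: blow-up analysis and existence results, arXiv:1605.01875.
\bibitem{JWYZ} J.~Jost, G.~Wang, D.~Ye, C.~Zhou, The blow up analysis of solutions of the elliptic sinh-Gordon equation, Calc.\ Var.\ 31 (2008), 263--276.
\bibitem{LWYZ} C.-S.~Lin, J.~Wei, W.~Yang, L.~Zhang, On rank-2 Toda systems with arbitrary singularities: local mass and new estimates, Anal.\ PDE 11 (2018), 873--898.
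\bibitem{MR} S.~Montiel, A.~Ros, Schr\"odinger operators associated to a holomorphic map, Lecture Notes in Math.\ 1481, Springer, 1991, 147--174.
\bibitem{Ne} C.~Neri, Statistical mechanics of the $N$-point vortex system with random intensities on a bounded domain, Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire 21 (2004), 381--399.
\bibitem{On} L.~Onsager, Statistical hydrodynamics, Nuovo Cimento Suppl.\ 6 (1949), 279--287.
\bibitem{PR} A.~Pistoia, T.~Ricciardi, Sign-changing tower of bubbles for a sinh-Poisson equation with asymmetric exponents, arXiv:1606.07724.
\bibitem{RT} T.~Ricciardi, R.~Takahashi, Blowup behavior for a degenerate elliptic sinh-Poisson equation with variable intensities, arXiv:1507.01449.
\bibitem{RZ12} T.~Ricciardi, G.~Zecca, Blow-up analysis for some mean field equations involving probability measures from statistical hydrodynamics, Differential Integral Equations 25 (2012), 201--222.
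\bibitem{RZ} T.~Ricciardi, G.~Zecca, Mass quantization and minimax solutions for Neri's mean field equation in 2D-turbulence, J.\ Differential Equations 260 (2016), 339--369. Numbering refers to arXiv:1406.2925, June 2014.
\bibitem{St} M.~Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math.\ 160 (1988), 19--64.
\bibitem{UY} M.~Umehara, K.~Yamada, Metrics of constant curvature 1 with three conical singularities on the 2-sphere, Illinois J.\ Math.\ 44 (2000), 72--94.
\bibitem{LE} \emph{On bubble tree convergence in the two-dimensional Lane--Emden problem}, preprint, arXiv:2612.16443.
\end{thebibliography}
\end{document}
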